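\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{Decision Trees for Function Evaluation\\
A Simultaneous Threshold of $\ln n$ for Worst and Expected Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic task in diagnosis and active learning is to find the class of an unknown object, one of $n$, by performing tests adaptively. Tests have arbitrary costs and any number of outcomes, and the object is drawn from an arbitrary known distribution. Cicalese, Laber and Saettler showed how to build one decision tree whose expected cost and worst cost are both within a factor $O(\log n)$ of their optima.

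We determine the leading constant. For every fixed $\eps>0$, a deterministic polynomial-time algorithm builds a tree that is within a factor $(1+\eps)\ln n$ of both optima, for all $n\ge 8$. A factor $(1-\eps)\ln n$ is NP-hard to achieve for either one. The bound is new for each measure separately. The best ratios known were about $2\ln n$ for the worst cost and, even when every object forms its own class, $8(1+\ln n)$ for the expected cost.
\end{abstract}

\section{Introduction}

Consider a physician who has to choose an antidote. Many poisons call for the same one, so the examinations may stop well before the poison itself is known. A good protocol is fast on average over the cases seen in practice. It also must not be slow on a rare case. A program that repeatedly looks up an action in a table, whose columns are expensive to compute, faces the same two demands: its throughput depends on the average time of a lookup and its deadlines depend on the longest one. Both situations are instances of the following problem.

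\medskip\noindent
{\bf The Discrete Function Evaluation Problem} (DFEP). We use the formulation of \cite{CLS}. An instance $I=(S,C,T,{\bf p},{\bf c})$ consists of a set $S$ of $n$ objects, a partition $C$ of $S$ into classes, a set $T$ of tests, a rational probability $p(s)\geq0$ for each object and a positive integer cost $c(t)$ for each test. Test $t$ has a known outcome $t(s)$ on each object $s$, and any two objects differ on some test. An object $s^*$ is drawn according to ${\bf p}$, and we must learn its class by performing tests on it. The case in which all classes are singletons is the \emph{identification problem}, also called the optimal decision tree problem.

\medskip\noindent
{\bf Decision Tree Optimization.} A decision tree has a test at each internal node, and a branch for each outcome that this test has on the objects reaching the node. The objects reaching any one leaf must lie in a single class. Let $\cost(D,s)$ be the total cost of the tests that $s$ meets in the tree $D$. The \emph{worst} and the \emph{expected testing cost} of $D$ are
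\[
\cost_W(D)=\max_{s\in S}\cost(D,s),\qquad \cost_E(D)=\sum_{s\in S}p(s)\,\cost(D,s).
\]
Their minima over all decision trees are $\OPT_W(I)$ and $\OPT_E(I)$. In general no tree attains both.

\medskip\noindent
{\bf Our Results.} The main theorem of Cicalese, Laber and Saettler \cite{CLS} gives a tree within a factor $O(\log n)$ of both minima. We prove that, for every fixed $\eps>0$ and all $n\geq 8$, one can build in polynomial time a tree $D$ with
\[
\cost_E(D)\le(1+\eps)\ln n\cdot\OPT_E(I)\quad\text{and}\quad
\cost_W(D)\le(1+\eps)\ln n\cdot\OPT_W(I)
\]
(Theorem~\ref{theo:main} and Corollary~\ref{cor:main}). Unless $P=NP$, the leading constant is optimal in each of the two inequalities (Section~\ref{sec:hard}). Hence the DFEP has the same approximation threshold as set cover, even when one tree has to serve both measures. Theorem~\ref{theo:main} also covers any fixed range of higher moments of the cost. The degree of the polynomial grows very fast with $1/\eps$, so the algorithm is not meant for practical use.

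The algorithm separates \emph{finding} a likely answer from \emph{verifying} it. Finding is charged to the entropy of ${\bf p}$ and costs only a small fraction of $\ln n$ times the optimum. For most objects, it produces a fractional certificate that is about as cheap as their path in an optimal tree. Verifying rounds this certificate, and only here is the factor $\ln n$ paid.

The main difficulty is in the worst case. A verification may almost exhaust the rivals of one class, receive an unexpected answer, and then have to start over for another class, so that $\ln n$ is paid twice. We avoid this with certificates that can be conditioned on any object they contain. Conditioning lets the algorithm stay with a class until all its surviving objects have been attacked almost as much as if that class had never been favored.

\medskip\noindent
{\bf State of the art.} For the expected cost of the DFEP, the ratios in \cite{GKR,BBS} depend on the smallest probability. Gupta, Nagarajan and Ravi \cite{GNR} obtained $O(\log n)$ for identification, and \cite{CLS} did so for the DFEP; a greedy alternative is given in \cite{NKN}. Zhuo and Nagarajan \cite{ZN} estimate that the constants hidden in these three results exceed $100$. They prove the ratio $8(1+\ln n)$ for identification, which is the best we know of for arbitrary costs and probabilities.

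Sharper bounds exist for special cases of identification. With uniform probabilities and binary tests, the ratio $1+\ln n$ is known \cite{AH}. With unit costs, Li, Liang and Mussmann \cite{LLM} bound the ratio of the greedy tree by $12\log(1/p_{\min})/\log\OPT_E+\ln(p_{\max}/p_{\min})$. Higher moments are studied in \cite{ACN} for adaptive submodular cover.

For the worst cost, a greedy rule has ratio $1+\ln n$ for identification \cite{Han}. For the DFEP, the greedy ratio is $1+\ln P(S)$, where $P(S)$ is the number of pairs of objects from different classes; see \cite{Mos,SLC}. This is about $2\ln n$ already for two classes of equal size.

As for simultaneous guarantees, Saettler, Laber and Cicalese \cite{SLC} merge in polynomial time a tree of worst cost $W$ and a tree of expected cost $E$ into one with costs at most $(1+\tau)W$ and $(1+1/\tau)E$, for any $\tau>0$. This does not preserve both leading constants. Recently Szyfelbein \cite{Szy} gave a simple algorithm for identification with uniform probabilities, with simultaneous ratios $3.65\log_2n$ for the worst cost and $7.3\log_2n$ for the expected cost.

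Several of our tools come from earlier work. Following majority answers through an optimal tree is a classical device; see \cite{Heg,GNR,CLS}. Charging balanced tests to entropy, and isolating a set cover term, is the plan of the analysis in \cite{LLM}, which is the closest precedent for our treatment of the expected cost. Our certificates use a weak form of one round of the Lov\'asz--Schrijver lift \cite{LS}. We round them by a greedy rule with multiplicative weights, in the style of \cite{You}.

\section{Preliminaries}\label{sec:prelim}

We assume that there are at least two classes, so that $\cost(D,s)\ge1$ for every decision tree $D$ and object $s$. We also assume that each test has at most $n$ outcomes. A set of objects is \emph{homogeneous} if it is contained in one class. Probabilities, costs and weights are extended to sets by summation.

We describe trees as deterministic procedures that perform tests on $s^*$. The \emph{current set} consists of the objects consistent with all outcomes seen so far. If a procedure runs in polynomial time, then its tree is obtained in polynomial time by running it once for each object. We speak of a \emph{partial tree} when the leaves need not be homogeneous, and we identify a leaf with the nonempty set of objects that reach it. Our procedures may perform redundant tests; deleting these can only lower the costs.

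Fix $0<\eps\le1$. Throughout the paper we use
\[
r=\lceil1/\eps\rceil,\quad R=200r,\quad \eta=R^{-2r},\quad \gamma=8^{-1/\eta^8},\quad
\Lambda=\max\{\lceil\ln n\rceil,\gamma^{-2}\}.
\]
Only $\Lambda$ depends on the instance. Note that $1/\eta$ is an integer larger than $40$, and that
\begin{equation}\label{eq:const}
\ln(1/\gamma)\ge2\eta^{-8},\qquad 2\gamma\le\eta^{1+1/\eta}\le\eta^2 .
\end{equation}

The next notions refer to a number $k>0$, called the \emph{scale}.

\begin{definition}[Guesses, cells and skeletons]
A test $t$ is \emph{cheap} if $c(t)\le\gamma^3k$, and \emph{expensive} otherwise. A \emph{guess} $x$ assigns an outcome $x_t$ to each cheap test $t$. Given $x$, we write $\sigma(t)=\{s\in S:t(s)\ne x_t\}$ and $\sigma(Q)=\bigcup_{t\in Q}\sigma(t)$.

A \emph{cell} of $H\subseteq S$ is a nonempty set formed by the objects of $H$ with prescribed outcomes on a sequence, possibly empty, of expensive tests of total cost at most $k$. A \emph{skeleton} for $H$ is a partial tree for $H$ that uses only expensive tests and has cost at most $k$ on every path.
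\end{definition}

The leaves of a skeleton are cells. A cell is defined by fewer than $\gamma^{-3}$ tests, so there are at most $(n|T|+1)^{\gamma^{-3}}$ defining sequences of tests and outcomes. Suppose that each cell has a score computable in polynomial time. Recursion over these sequences then finds, in polynomial time, a skeleton whose leaves have maximum total score.

The following proposition is our only link to optimal trees.

\begin{proposition}\label{prop:skeleton}
Let $D$ be a decision tree for $I$, let $H\subseteq S$ be nonempty and let $x$ be a guess. There are a skeleton for $H$ and, for each of its leaves $G$, a set $Q_G$ of cheap tests with $c(Q_G)\le k$, such that the following holds for $G^\circ=G\setminus\sigma(Q_G)$. If $s\in G^\circ$ and $\cost(D,s)\le k$, then $G^\circ$ is homogeneous and $c(Q_G)\le\cost(D,s)$.
\end{proposition}

\begin{proof}
Walk down $D$ from the root. At an expensive test, perform it and follow its outcome. At a cheap test $t$, follow the outcome $x_t$ without performing $t$. Stop at a leaf of $D$, or when the required branch does not exist, or just before a test that would raise the total cost of the tests met above $k$. The walk depends only on the outcomes of the expensive tests, so it defines a skeleton for $H$. Let $Q_G$ be the set of cheap tests on the walk that leads to $G$.

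The objects of $G^\circ$ have the outcomes followed by this walk on all of its tests. Suppose that $s\in G^\circ$ and $\cost(D,s)\le k$. Then the walk did not stop at a missing branch, nor because of its cost. So it ended at the leaf of $s$ in $D$, and this leaf contains $G^\circ$. Both claims follow.
\end{proof}

\section{A $(1+\eps)\ln n$ approximation for the Expected and the Worst Testing Cost}

We first introduce the linear relaxation used by the algorithm and show how to turn its solutions into tests. A scale $k$ is fixed for this discussion.

\medskip\noindent
{\bf Fractional certificates.} A \emph{literal} is a pair $e=(t,o)$ of a cheap test and an outcome. Its cost is $c(e)=c(t)$, and an object $a$ \emph{satisfies} it if $t(a)=o$. Given $H\subseteq S$, a class $B$ and a number $v>0$, let $\Gamma$ be the cone of nonnegative vectors $w=(m,(\lambda_e),(y_a),(f_{a,e}))$, indexed by literals $e$ and objects $a\in H$, such that
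\begin{gather*}
\sum_e c(e)\lambda_e\le vm,\qquad y_a+\sum_e f_{a,e}=m,\qquad f_{a,e}\le\lambda_e,\\
f_{a,e}=0\ \text{ if $a$ satisfies $e$},\qquad y_a=0\ \text{ if } a\notin B .
\end{gather*}
For $m=1$, one may think of a random set of literals that only objects of $B$ satisfy in full. Then $y_a$ is the probability that $a$ satisfies all of them, and $f_{a,e}$ is the probability that $e$ is the first one that $a$ violates.

\begin{definition}[Certificates]
A \emph{certificate} on $H$ of class $B$ and budget $v$ is a vector $w\in\Gamma$ together with vectors $w^s=(m^s,\lambda^s,y^s,f^s)\in\Gamma$, one for each $s\in H$, such that
\[
w^s\le w\ \text{ in every coordinate},\qquad m^s=y_s,\qquad \lambda^s_e=0\ \text{ if $s$ does not satisfy $e$}.
\]
Its \emph{mass} is $m$, and it is a \emph{unit} certificate if $m=1$. It \emph{follows} a guess $x$ if $\lambda_{(t,o)}=0$ whenever $o\ne x_t$.
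\end{definition}

For fixed $B$ and $v$, these are polynomially many homogeneous linear constraints. Thus certificates can be found by linear programming, and those of one class and budget can be added and scaled. A certificate stays valid when its budget is raised. It also stays valid when it is restricted to a subset of $H$, by dropping everything indexed by the other objects.

\begin{proposition}\label{prop:integral}
Let $x$ be a guess, $G\subseteq S$, and $Q$ a set of cheap tests with $c(Q)\le v$. If $G\setminus\sigma(Q)$ is homogeneous or empty, then $G$ has a unit certificate of budget $v$ that follows $x$ and in which $y$ is the indicator of $G\setminus\sigma(Q)$.
\end{proposition}

\begin{proof}
Take a class containing $G\setminus\sigma(Q)$. Let $m=1$, let $y$ be as stated, and let $\lambda$ be the indicator of $\{(t,x_t):t\in Q\}$. For each $a\in G\cap\sigma(Q)$, set $f_{a,e}=1$ for one of these literals that $a$ violates. All other entries of $f$ are zero. Finally let $w^s=y_sw$.
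\end{proof}

Let $z=(z_t)$ be a nonnegative vector indexed by cheap tests. Its \emph{cost} is $\sum_tc(t)z_t$. Given a guess, its \emph{coverage} of an object $a$ is
\[
\rho_z(a)=\min\Big\{1,\sum_{t:\,a\in\sigma(t)}z_t\Big\}.
\]
Part (b) of the next proposition is the reason for including the vectors $w^s$. It allows a certificate to be reused with a guess that was not known when the certificate was computed.

\begin{proposition}[Conditioning]\label{prop:cond}
Consider a guess $x$ and a certificate on $H$ of budget $v$ and mass $m$. In each of the following cases one can compute a vector $z$ of cost at most $v$ with the stated property.
\begin{itemize}
\item[(a)] If $m=1$ and the certificate follows $x$, then $1-\rho_z(a)\le y_a$ for all $a\in H$.
\item[(b)] Let $P\subseteq H$ be nonempty and let $\theta>0$. If $y_s\ge\theta$ for all $s\in P$, and $|P\cap\sigma(t)|\le\gamma|P|$ for all cheap $t$, then $1-\rho_z(a)\le(y_a+\gamma m)/\theta$ for all $a\in H$.
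\end{itemize}
\end{proposition}

\begin{proof}
Call a literal $(t,o)$ \emph{wrong} if $o\ne x_t$. For any $\bar w\in\Gamma$ with $\bar m>0$, the vector $z_t=\bar\lambda_{(t,x_t)}/\bar m$ has cost at most $v$ and satisfies
\begin{equation}\label{eq:cover}
\sum_{t:\,a\in\sigma(t)}z_t\ \ge\ \frac1{\bar m}\sum_t\bar f_{a,(t,x_t)}
\ =\ 1-\frac1{\bar m}\Big(\bar y_a+\sum_{e\text{ wrong}}\bar f_{a,e}\Big).
\end{equation}
For (a) take $\bar w=w$, for which the last sum is zero.

For (b) take $\bar w=\frac1{|P|}\sum_{s\in P}w^s$. Then $\bar m\ge\theta$ and $\bar y_a\le y_a$. A wrong literal $e$ is satisfied by at most $\gamma|P|$ objects $s\in P$. For these objects $f^s_{a,e}\le f_{a,e}$, and for the others $f^s_{a,e}\le\lambda^s_e=0$. Hence $\bar f_{a,e}\le\gamma f_{a,e}$, and the last sum in \eqref{eq:cover} is at most $\gamma m$.
\end{proof}

\noindent
{\bf From fractional vectors to sets of tests.} We record progress with weights on the objects. An object that is covered by $z$ and yet survives becomes heavier, while the total weight does not grow.

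\begin{proposition}[Rounding]\label{prop:round}
Let $x$ be a guess, $\mu$ a positive weight function on $H$, and $z$ a vector of cost at most $v$, where $v>0$. One can compute in polynomial time a set $Q$ of cheap tests and weights $\mu'$ on $H'=H\setminus\sigma(Q)$ such that
\[
c(Q)\le v/\eta+k,\qquad \mu'(H')\le\mu(H),\qquad \mu'(a)\ge\mu(a)\exp(\rho_z(a)/\eta)\quad(a\in H').
\]
\end{proposition}

\begin{proof}
Start with $Q=\emptyset$, $H'=H$ and $\mu'=\mu$, and repeat the following step. Let $M=\sum_{a\in H'}\mu'(a)\rho_z(a)$. Stop if $M=0$ or $c(Q)\ge(v+\gamma^3k)/\eta$. Otherwise
\[
\sum_tz_t\,\mu'(H'\cap\sigma(t))\ \ge\ M\ \ge\ \sum_tz_t\,\frac{Mc(t)}v ,
\]
so some cheap $t$ has $\mu'(H'\cap\sigma(t))\ge Mc(t)/v$. Add $t$ to $Q$, remove $\sigma(t)$ from $H'$, and multiply each remaining weight $\mu'(a)$ by $1+\rho_z(a)c(t)/v$.

The multiplication adds at most $Mc(t)/v$ to the total weight, which is no more than the weight removed. Each step removes an object, so there are at most $n$ steps and no test is chosen twice. At the end, $c(Q)\le(v+\gamma^3k)/\eta+\gamma^3k\le v/\eta+k$.

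From $\ln(1+u)\ge u/(1+u)$ we get
\[
\ln\Big(1+\frac{\rho_z(a)c(t)}v\Big)\ge\frac{\rho_z(a)c(t)}{v+\gamma^3k}.
\]
Summing over $Q$ proves the last inequality if we stopped because of the cost. If we stopped because $M=0$, then $\rho_z$ vanishes on $H'$ and the inequality is trivial.
\end{proof}

\subsection{Achieving the $(1+\eps)\ln n$ approximation}

Algorithm~\ref{algo:main} receives an integer estimate $K\geq1$ of $\OPT_W(I)$ and runs one stage for each of a geometric sequence of scales ending at $K$. A stage first calls {\tt Search}, which performs some tests and may return a \emph{seed}, that is, a unit certificate of budget at most $k$ on the current set. It then calls {\tt Verify}, which tries to reach a homogeneous set. These two procedures are specified in Appendix~\ref{app:search} and Section~\ref{sec:key}, respectively. In all procedures the variable $H$ holds the current set and is updated after every test.

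\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt Classify}$(K)$
\begin{algorithmic}[1]
\STATE $H\leftarrow S$; let $h\ge0$ be the least integer with $K\le R^h$
\FOR{$j=0,\dots,h$}
\STATE run {\tt Stage}$(H,k_j)$ with $k_j=KR^{j-h}$; the stage is \emph{final} if $j=h$
\STATE {\bf if} $H$ is homogeneous {\bf then} stop
\ENDFOR
\end{algorithmic}
\medskip
{\bf Procedure} {\tt Stage}$(H,k)$
\begin{algorithmic}[1]
\STATE run {\tt Search}$(H,k)$
\STATE {\bf if} a seed was returned {\bf then} run {\tt Verify}$(H,k)$ with this seed
\STATE {\bf else if} the stage is final {\bf then} run {\tt Verify}$(H,k)$ without a seed
\end{algorithmic}
\caption{The main procedure}\label{algo:main}
\end{algorithm}

The next theorem contains all we need to know about a stage. Its proof is given in Section~\ref{sec:key}.

\begin{theorem}\label{theo:key}
A call {\tt Stage}$(H,k)$ runs in polynomial time and has the following properties.
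\begin{itemize}
\item[(a)] It spends at most $(1+13\eta)k\Lambda$ on every object.
\item[(b)] If the stage is final and $k\ge\OPT_W(I)$, it always ends with a homogeneous set.
\item[(c)] For every decision tree $D$ for $I$ there is a set $X\subseteq H$ with $p(X)\le7\eta\,p(H)$ such that the following holds for each $s\in H\setminus X$. The stage spends at most $(\cost(D,s)+13\eta k)\Lambda$ on $s$. Moreover, if the stage is not final and leaves $s$ in a set that is not homogeneous, then $\cost(D,s)>k$ and the stage spends at most $2\eta k\Lambda$ on $s$.
\end{itemize}
\end{theorem}

For $q\ge1$ let $\cost_q(D)=\big(\sum_sp(s)\cost(D,s)^q\big)^{1/q}$, and let $\OPT_q(I)$ be its minimum over all decision trees. The expected testing cost is the case $q=1$.

\begin{theorem}\label{theo:main}
For every fixed $0<\eps\le1$ there is a deterministic polynomial-time algorithm that, given an instance $I$ of the DFEP, builds a decision tree $D^{\mathbb A}$ with
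\[
\cost_W(D^{\mathbb A})\le\alpha\,\OPT_W(I)\quad\text{and}\quad
\cost_q(D^{\mathbb A})\le\alpha\,\OPT_q(I)\ \text{ for all }1\le q\le1/\eps,
\]
where $\alpha=(1+\eps)\Lambda\le(1+\eps)\ln n+O_\eps(1)$.
\end{theorem}

\begin{proof}
Call $K$ \emph{successful} if all leaves of the tree of {\tt Classify}$(K)$ are homogeneous, and regard $0$ as unsuccessful. By Theorem~\ref{theo:key}(b), every $K\ge\OPT_W(I)$ is successful, and in particular $c(T)$ is. We bisect the interval $[0,c(T)]$, keeping an unsuccessful lower end and a successful upper end. This finds a successful $K$ such that $K-1$ is unsuccessful. Since costs are integers, $K\le\OPT_W(I)$. The output $D^{\mathbb A}$ is the tree of {\tt Classify}$(K)$. The number of values tried and the number of stages are both $O(1+\log c(T))$, so the time is polynomial.

We begin with the worst testing cost. By Theorem~\ref{theo:key}(a) and $13\eta\le1/R$,
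\[
\cost_W(D^{\mathbb A})\le(1+13\eta)\Lambda\sum_jk_j\le\frac{R+1}{R-1}\Lambda K\le(1+\eps)\Lambda\,\OPT_W(I).
\]

Now fix $q\in[1,r]$ and a tree $D$ attaining $\OPT_q(I)$. Write $d(s)=\cost(D,s)$ and $\|g\|=(\sum_sp(s)|g(s)|^q)^{1/q}$. Let $S_j$ be the set of objects on which stage $j$ is run. The sets on which this stage is called partition $S_j$. Let $X_j$ be the union of the sets $X$ that Theorem~\ref{theo:key}(c) gives for these calls. Then
\begin{equation}\label{eq:flow}
p(X_j)\le7\eta\,p(S_j),\qquad S_{j+1}\subseteq X_j\cup\{s:d(s)>k_j\}.
\end{equation}
If $s\in X_j$, stage $j$ spends at most $(1+13\eta)k_j\Lambda$ on $s$. If $s\in S_j\setminus X_j$, it spends at most $13\eta k_j\Lambda$, plus $d(s)\Lambda$ if it is the last stage run on $s$. Therefore
\begin{equation}\label{eq:point}
\frac{\cost(D^{\mathbb A},s)}\Lambda\le d(s)+13\eta\sum_{j:\,s\in S_j}k_j+\sum_{j:\,s\in X_j}k_j .
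\end{equation}

Let $Z=\sum_jk_j^q\,p(S_j)$. We have $k_0\le1$ and $\sum_{j:\,k_j<d(s)}k_j^q\le2d(s)^q$. So \eqref{eq:flow} gives
\[
Z\le1+7\eta R^qZ+2R^q\|d\|^q .
\]
Since $7\eta R^q\le1/2$ and $\|d\|\ge1$, it follows that $Z\le5R^q\|d\|^q$, and hence $Z^{1/q}\le5R\|d\|$.

A sum of distinct scales is at most twice its largest term. Thus the two sums in \eqref{eq:point}, viewed as functions of $s$, have norms at most $2Z^{1/q}$ and $2(7\eta Z)^{1/q}$. Also $\eta\le R^{-2}$ and $(7\eta)^{1/q}\le7\eta^{1/r}=7R^{-2}$. By the triangle inequality,
\[
\frac{\cost_q(D^{\mathbb A})}\Lambda\le\|d\|+(26+14)R^{-2}\cdot5R\,\|d\|
=\Big(1+\frac{200}R\Big)\|d\|\le(1+\eps)\OPT_q(I).\qedhere
\]
\end{proof}

For the expected and the worst cost, the additive constant can be removed.

\begin{corollary}\label{cor:main}
For every fixed $\eps>0$ and every instance with $n\ge8$, one can build in polynomial time a decision tree whose expected and worst testing costs are both within a factor $(1+\eps)\ln n$ of their optima.
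\end{corollary}

\begin{proof}
We may assume $\eps\le1$. Theorem~\ref{theo:main}, applied with $\eps/2$, gives the claim when $n$ exceeds a constant depending on $\eps$. For smaller $n$, compute an optimal tree for each measure by dynamic programming over the subsets of $S$. Merge the two trees by the result of \cite{SLC} quoted in the introduction, with $\tau=1$. Both ratios are then at most $2<\ln8$.
\end{proof}

\subsection{The proof of Theorem \ref{theo:key}}\label{sec:key}

The proof rests on three lemmas. The first concerns {\tt Search} and is proved in Appendix~\ref{app:search}.

\begin{lemma}\label{lem:search}
There is a polynomial-time procedure {\tt Search}$(H,k)$ that spends at most $2\eta k\Lambda$ on every object and has the following property. For every decision tree $D$ for $I$ there is a set $X\subseteq H$ with $p(X)\le7\eta\,p(H)$ such that, when $s^*=s\in H\setminus X$, one of the following holds:
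\begin{itemize}
\item[(i)] a seed is returned, its budget is at most $\cost(D,s)+\eta k$, and it has $y_s\ge\eta$;
\item[(ii)] no seed is returned and $\cost(D,s)>k$.
\end{itemize}
\end{lemma}

The other two lemmas concern {\tt Verify}, shown in Algorithm~\ref{algo:verify}. It runs $1/\eta$ \emph{epochs}, each made of $J=\lceil(1+6\eta)\eta^2\Lambda\rceil$ \emph{rounds}. Since $\Lambda\ge\eta^{-3}$, the total number $N=J/\eta$ of rounds satisfies
\begin{equation}\label{eq:N}
(1+6\eta)\Lambda\le N/\eta\le(1+7\eta)\Lambda .
\end{equation}
The procedure maintains weights $\mu$ on $H$. For each class $B$ it also maintains a set $P_B\subseteq B$ and a certificate $W_B$ of class $B$, which is restricted to $H$ whenever $H$ shrinks. For $a\in H\cap B$, we write $b(a)$ for the coordinate $y_a$ of $W_B$. It measures how much $a$ has been favored by the certificates found so far.

An outcome of a test is \emph{dominant} if the set $H'$ of objects of $H$ with this outcome satisfies
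\[
\mu(H')\ge(1-\gamma)\mu(H)\qquad\text{and}\qquad|P_B\cap H'|\ge(1-\gamma)|P_B\cap H|\ \text{ for every class }B.
\]

\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt Verify}$(H,k)$, with or without a seed
\begin{algorithmic}[1]
\STATE $\mu(a)\leftarrow1$ for all $a\in H$; \ $W_B\leftarrow0$ for all classes $B$; \ $v\leftarrow k$
\STATE {\bf if} there is a seed, of class $B$, {\bf then} $W_B\leftarrow$ the seed and $v\leftarrow$ its budget
\FOR{epoch $i=1,\dots,1/\eta$}
\STATE $P_B\leftarrow\{s\in H\cap B:b(s)\ge\eta^i\}$ for all classes $B$
\FOR{each of $J$ rounds}
\STATE {\bf while} some cheap test has no dominant outcome {\bf do} perform such a test \label{l:stab}
\STATE let $x$ be the guess formed by the dominant outcomes \label{l:guess}
\IF{$P_B\cap H\ne\emptyset$ for some class $B$}
\STATE (\emph{locked round}) choose such a $B$; if possible, keep the class of the most recent locked round, even if that round was in an earlier epoch \label{l:keep}
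\STATE get $z$ from Proposition~\ref{prop:cond}(b), applied to $W_B$, $P=P_B\cap H$ and $\theta=\eta^i$
\ELSE
\STATE (\emph{free round}) find a skeleton for $H$ in which every leaf has a unit certificate of budget $k$ that follows $x$; if there is none, abort this call \label{l:abort}
\STATE perform the skeleton; let $w$ be the certificate of the leaf reached and $B$ its class
\STATE get $z$ from Proposition~\ref{prop:cond}(a), applied to $w$; \ $W_B\leftarrow W_B+w/N$; \ $v\leftarrow k$
\ENDIF
\STATE get $Q$ and $\mu'$ from Proposition~\ref{prop:round} and perform all tests of $Q$; set $\mu\leftarrow\mu'$ if all their outcomes agree with $x$, and $\mu\leftarrow\mu/\gamma$ otherwise \label{l:round}
\ENDFOR
\ENDFOR
\end{algorithmic}
\caption{The verification procedure}\label{algo:verify}
\end{algorithm}

At all times the certificates $W_B$ have budget $v\le k$, and their masses sum to at most $2$. The values $b(a)$ never decrease. In a locked round, the hypotheses of Proposition~\ref{prop:cond}(b) hold by the definitions of $P_B$ and of dominance.

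The running time is polynomial. Each test in line~\ref{l:stab} shrinks $H$. For line~\ref{l:abort} we solve a linear program for each cell and class, give score $0$ to the cells that have the required certificate and $-1$ to the others, and maximize the total score. All numbers have polynomial length: each $W_B$ is a sum of at most $N+1$ scaled solutions of linear programs, and each weight is a product of at most $nN$ factors computed from such sums.

\begin{lemma}\label{lem:cost}
During {\tt Verify}, the total weight $\mu(H)$ never increases, and each round multiplies the weight of every surviving object $a$ by at least $\exp(\rho_z(a)/\eta)$. The procedure spends at most $(1+11\eta)k\Lambda$. If it has a seed of budget $v$ and enters no free round, it spends at most $(v+10\eta k)\Lambda$.
\end{lemma}

\begin{proof}
Weights change only in line~\ref{l:round}. If all outcomes there agree with $x$, the first two claims are given by Proposition~\ref{prop:round}. Otherwise some outcome is not the dominant one. The survivors then carry at most a fraction $\gamma$ of the weight that $H$ had in line~\ref{l:guess}, so dividing by $\gamma$ does not take the total above that weight. Also $1/\gamma\ge\exp(1/\eta)$ by \eqref{eq:const}. Here, and in the statement, $\mu(H)$ is measured after each test of line~\ref{l:stab} and at the end of each round. In particular $1\le\mu(H)\le n$ at these times, since $s^*\in H$.

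We next count the tests performed in line~\ref{l:stab}. If $P_B$ is nonempty in epoch $i$, then $W_B$ has mass at least $\eta^i$. So epoch $i$ has at most $2\eta^{-i}$ nonempty sets $P_B$, and all epochs together have at most $2\eta^{-1-1/\eta}\le1/\gamma$.

Whatever its outcome, a test with no dominant outcome multiplies $\mu(H)$, or one of the positive numbers $|P_B\cap H|$, by less than $1-\gamma$. This can happen at most $\Lambda/\gamma$ times for $\mu(H)$, and at most $\Lambda/\gamma+1$ times for each set $P_B$. Hence line~\ref{l:stab} performs at most $3\Lambda/\gamma^2$ tests in total. They are cheap, so they cost at most $3\gamma k\Lambda\le\eta k\Lambda$.

Apart from these tests, a locked round costs at most $v/\eta+k$ and a free round at most $k/\eta+2k$. By \eqref{eq:N}, the total is at most
\[
(1+7\eta)(1+2\eta)k\Lambda+\eta k\Lambda\le(1+11\eta)k\Lambda .
\]
Without free rounds $v$ keeps its initial value, and the total is at most
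\[
(1+7\eta)(v+\eta k)\Lambda+\eta k\Lambda\le(v+10\eta k)\Lambda .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:homog}
If {\tt Verify} does not abort, it ends with a homogeneous set.
\end{lemma}

\begin{proof}
Let $B^*$ be the class of the last locked round, or $B^*=\emptyset$ if no round is locked. Suppose that an object $a$ of a class $A\ne B^*$ survives to the end. Call $1-\rho_z(a)\in[0,1]$ the \emph{loss} of $a$ in a round. We show that its total loss is at most $5\eta N$.

Let $b_i$ be the value of $b(a)$ at the start of epoch $i$. The sets $P_B$ are fixed within an epoch, so its locked rounds all precede its free rounds. Hence $b(a)=b_i$ in every locked round of epoch $i$.

\medskip\noindent
\emph{Free rounds.} The loss in a free round is at most the coordinate $y_a$ of $w$, and this is $N$ times the increase of $b(a)$ in that round. Suppose that the last free round lies in epoch $i$. In that round $P_A\cap H=\emptyset$, so $b_i<\eta^i\le\eta$. During the epoch, $b(a)$ grows by at most $J/N=\eta$. Thus its final value is below $2\eta$, and the total loss in free rounds is at most $2\eta N$.

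\medskip\noindent
\emph{Locked rounds of a class $B\ne A$.} The coordinate $y_a$ of $W_B$ is zero. By Proposition~\ref{prop:cond}(b) and \eqref{eq:const}, the loss in such a round of epoch $i$ is at most $2\gamma/\eta^i\le\eta$.

\medskip\noindent
\emph{Locked rounds of class $A$.} Suppose there are any. Consider the first locked round after the last of them; it exists because $A\ne B^*$. Let $i$ be its epoch. Line~\ref{l:keep} did not keep $A$ in that round, so $P_A\cap H$ was empty and therefore $b_i<\eta^i$. In a locked round of class $A$ in an epoch $i'<i$, the loss is consequently at most
\[
\frac{b_{i'}+2\gamma}{\eta^{i'}}\le\frac{\eta^i}{\eta^{i'}}+\eta\le2\eta .
\]
Epoch $i$ has only $J=\eta N$ rounds, each with loss at most $1$. Later epochs have no locked round of class $A$.

\medskip
So the locked rounds contribute at most $2\eta N+\eta N$, and the total loss is at most $5\eta N$. By Lemma~\ref{lem:cost} and \eqref{eq:N}, the final weight of $a$ is at least
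\[
\exp\big((1-5\eta)N/\eta\big)\ge\exp\big((1-5\eta)(1+6\eta)\Lambda\big)>\exp(\Lambda)\ge n .
\]
This contradicts $\mu(H)\le n$. Hence all surviving objects belong to $B^*$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{theo:key}.} Both procedures run in polynomial time. Adding the cost bounds of Lemmas~\ref{lem:search} and~\ref{lem:cost} gives (a).

For (b), let $D$ be a decision tree with $\cost_W(D)\le k$. In a free round, apply Proposition~\ref{prop:skeleton} to $D$ and the current $H$ and $x$. Every set $G^\circ$ is then empty or homogeneous. By Proposition~\ref{prop:integral}, every leaf of this skeleton has the certificate required in line~\ref{l:abort}. So {\tt Verify} does not abort, and Lemma~\ref{lem:homog} applies.

For (c), take the set $X$ of Lemma~\ref{lem:search} and let $s^*=s\in H\setminus X$. In case (i) of that lemma, $b(s)\ge\eta\ge\eta^i$ in every epoch $i$. Thus $s$ always lies in $P_B\cap H$ for its class $B$, no round is free, and {\tt Verify} does not abort. By Lemmas~\ref{lem:cost} and~\ref{lem:homog}, the stage ends with a homogeneous set and spends at most
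\[
2\eta k\Lambda+(\cost(D,s)+\eta k+10\eta k)\Lambda=(\cost(D,s)+13\eta k)\Lambda .
\]
In case (ii) we have $\cost(D,s)>k$, so the same bound on the cost follows from (a). If in addition the stage is not final, only {\tt Search} is run, and it spends at most $2\eta k\Lambda$. \qed

\section{$\ln n$ is the best possible approximation}\label{sec:hard}

The matching lower bound is not new in substance. It comes from the usual reduction from set cover (compare \cite{CPRAM,CLS}), which we repeat in order to keep track of the constant. We use the theorem of Dinur and Steurer \cite{DS}, see also \cite{Mosh}: for every $\eps>0$ it is NP-hard to approximate set cover on a universe $U$ within a factor $(1-\eps)\ln|U|$.

\begin{theorem}
Let $0<\eps<1$. Unless $P=NP$, no polynomial-time algorithm approximates $\OPT_E$, or $\OPT_W$, within a factor $(1-\eps)\ln n$ for all large $n$. This holds with unit costs, both for two classes with binary tests and for identification.
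\end{theorem}

\begin{proof}
Let $(U,\mathcal F)$ be a set cover instance with optimum $\kappa$. We may assume that $\mathcal F$ contains all singletons, since a singleton in a cover can be replaced by any set containing it. Let $S=U\cup\{s_0\}$, with classes $U$ and $\{s_0\}$. Give $s_0$ probability $1-1/n$ and spread the rest evenly over $U$. For each $F\in\mathcal F$ there is a test of cost $1$ that tells whether the object lies in $F$.

Performing the tests of a cover determines the class, so $\OPT_E\le\OPT_W\le\kappa$. Conversely, in any decision tree $D$ the tests on the path of $s_0$ form a cover. Its size is at most $\cost_W(D)$, and also at most $\frac n{n-1}\cost_E(D)$. A ratio $(1-\eps)\ln n$ for either measure would thus give a ratio $(1-\eps/2)\ln|U|$ for set cover when $|U|$ is large.

For identification, let the test of $F$ reveal the object if it lies in $F$, and give one common outcome otherwise. The same argument applies.
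\end{proof}

\section{Final remarks and Future Directions}

We have shown that $\ln n$ is the polynomial-time approximation threshold of the DFEP for the expected testing cost, for the worst testing cost, and for both at once.

The only step whose running time has an exponent depending on $\eps$ is the enumeration of cells and skeletons. It would be interesting to avoid it, and to reach a ratio $(1+o(1))\ln n$, or even $\ln n+O(1)$ as for set cover, with a single polynomial-time algorithm. Our results also leave open the approximability of the expected cost of identification under the uniform distribution. The lower bound of Section~\ref{sec:hard} does not apply to that case, and sublogarithmic ratios are known there for unit costs and a bounded number of outcomes \cite{LLM}.

\appendix

\section{The proof of Lemma \ref{lem:search}}\label{app:search}

We first describe {\tt Search} and then prove the lemma through three claims. The procedure makes \emph{moves} for as long as it can find one that gains much information for its cost. When no such move is left, it chooses a seed from a short list.

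\medskip\noindent
{\it Probes.} Let $H$ be the current set, with $p(H)>0$. Suppose that $x$ is a guess with
\begin{equation}\label{eq:major}
p(H\cap\sigma(t))\le\gamma\,p(H)\quad\text{for every cheap test }t.
\end{equation}
Call a subset of $H$ \emph{light} if its probability is at most $\gamma\,p(H)$.

The \emph{probe} $\Pi(G)$ of a cell $G$ is a set of cheap tests built as follows, with ties broken by a fixed rule. Start with $U=G$. While some cheap $t$ has $p(U\cap\sigma(t))>\eta^3p(G)c(t)/k$, add $t$ to $\Pi(G)$ and remove $\sigma(t)$ from $U$. The removed sets are disjoint subsets of $G$, so $c(\Pi(G))\le k/\eta^3$. By the stopping condition, every set $Q$ of cheap tests with $c(Q)\le k$ satisfies
\begin{equation}\label{eq:probe}
p(G\cap\sigma(Q))\le p\big(G\cap\sigma(\Pi(G))\big)+\eta^3p(G).
\end{equation}

For a skeleton $F$, let $F^+$ be the partial tree that performs $F$ and then all tests in the probe of the leaf reached. Let $L(F)$ be the total probability of the light leaves of $F^+$. This is a sum of scores of the leaves of $F$, so it can be maximized in polynomial time.

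\medskip\noindent
{\it The list.} A cell $G$ of $H$ is a \emph{candidate} if it is not light and, for some $v\in\{\eta k,2\eta k,\dots,k\}$, it has a unit certificate of budget $v$ with
\begin{equation}\label{eq:cand}
\sum_{a\in G}p(a)(1-y_a)\le\eta^2p(G).
\end{equation}
Let $v(G)$ be the least such $v$, and fix a corresponding certificate. These are found by linear programming. Also fix one defining sequence of tests for each candidate.

Scan the candidates in nondecreasing order of $v(G)$. \emph{Select} $G$ if its part outside the previously selected cells has probability at least $\eta\,p(G)$. These parts are disjoint, so
\begin{equation}\label{eq:list}
\sum_{G\text{ selected}}p(G)\le p(H)/\eta .
\end{equation}
Since candidates are not light, at most $1/(\eta\gamma)$ cells are selected.

\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt Search}$(H,k)$
\begin{algorithmic}[1]
\LOOP
\STATE {\bf if} $p(H)=0$ or this call has spent at least $\eta k\Lambda$ {\bf then} return no seed \label{s:quit}
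\IF{some cheap test has all outcomes of probability less than $1-\gamma$, conditioned on $H$}
\STATE perform this test (\emph{a move})
\ELSE
\STATE let $x$ be the guess satisfying \eqref{eq:major}, and $F$ a skeleton for $H$ maximizing $L(F)$
\STATE {\bf if} $L(F)\ge\eta^3p(H)$ {\bf then} perform $F^+$ (\emph{a move}) {\bf else} leave the loop
\ENDIF
\ENDLOOP
\STATE compute the selected cells of $H$ and perform the defining tests of all of them \label{s:list}
\STATE return the certificate of the first selected cell containing $s^*$, or no seed if there is none
\end{algorithmic}
\caption{The search procedure}\label{algo:search}
\end{algorithm}

The procedure is shown in Algorithm~\ref{algo:search}. After line~\ref{s:list}, each selected cell either contains the current set or is disjoint from it. So the last line is well defined, and the certificate it returns restricts to a seed on the current set. Every move shrinks $H$, so there are at most $n$ moves and the running time is polynomial. In what follows, $H_0$ denotes the set on which the procedure is called.

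\medskip\noindent
{\bf Claim 1.} The procedure spends at most $2\eta k\Lambda$.

\smallskip
A move costs at most $k+k/\eta^3\le2k/\eta^3$, and it is started only when less than $\eta k\Lambda$ has been spent. Line~\ref{s:list} costs at most $k/(\eta\gamma)$. The claim follows because $2\gamma\le\eta^2$ gives
\[
\frac2{\eta^3}+\frac1{\eta\gamma}\le\frac2{\eta\gamma}\le\frac\eta{\gamma^2}\le\eta\Lambda .
\]

\medskip\noindent
{\bf Claim 2.} The objects for which the procedure returns in line~\ref{s:quit} have total probability at most $\eta\,p(H_0)$.

\smallskip
We may assume $p(H_0)>0$ and condition on $s^*\in H_0$. The \emph{entropy of a move} made at a set $H$ is the entropy, in natural units, of the partition of $H$ that it produces, under ${\bf p}$ conditioned on $H$.

A move of the first kind costs at most $\gamma^3k$ and has entropy at least $\ln\frac1{1-\gamma}\ge\gamma$. A move of the second kind costs at most $2k/\eta^3$. Its light leaves alone contribute entropy at least $\eta^3\ln(1/\gamma)\ge2\eta^{-5}$. In both cases the cost is at most $\eta^2k$ times the entropy.

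By the chain rule, the expected sum of the entropies of the moves made equals the entropy of the partition of $H_0$ reached when the moves end. This is at most $\ln n\le\Lambda$. So the expected cost of all moves is at most $\eta^2k\Lambda$. By Markov's inequality, their cost reaches $\eta k\Lambda$ with probability at most $\eta$. Sets with $p(H)=0$ contribute nothing, and the claim follows.

\medskip\noindent
{\bf Claim 3.} Let $D$ be a decision tree for $I$, and let $H$ be a set with which the procedure arrives at line~\ref{s:list}. The objects of $H$ for which neither (i) nor (ii) of Lemma~\ref{lem:search} holds have total probability at most $6\eta\,p(H)$.

\smallskip
Let $x$ be the last guess computed. Let $F$ be the skeleton that Proposition~\ref{prop:skeleton} gives for $D$, $H$ and $x$, with its sets $Q_G$ and $G^\circ$. Since the loop was left, $L(F)<\eta^3p(H)$.

Every object in a light leaf of $F$ ends in a light leaf of $F^+$. By \eqref{eq:major}, so does every object of $G\cap\sigma(\Pi(G))$, for any leaf $G$ of $F$. Applying \eqref{eq:probe} with $Q=Q_G$ and summing over the leaves of $F$, we obtain
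\begin{equation}\label{eq:small}
\sum_{G\text{ light}}p(G)+\sum_{G\text{ not light}}p(G\setminus G^\circ)\le L(F)+\eta^3p(H)\le2\eta^3p(H).
\end{equation}
Call a leaf $G$ of $F$ \emph{regular} if it is not light and $p(G\setminus G^\circ)\le\eta^2p(G)$. We discard four groups of objects.
\begin{enumerate}
\item The objects in leaves that are not regular. By \eqref{eq:small}, their probability is at most $2\eta\,p(H)$.
\item The objects of $G\setminus G^\circ$, for regular leaves $G$. Their probability is at most $\eta^2p(H)$.
\item For each leaf $G$ that is a candidate, the objects of $G$ that lie in no selected cell just after $G$ has been scanned. By the selection rule their probability is at most $\eta\,p(G)$. The leaves are disjoint, so the total is at most $\eta\,p(H)$.
\item For each selected cell $G$, the objects $a\in G$ with $y_a<\eta$ in its certificate. By \eqref{eq:cand} their probability is at most $2\eta^2p(G)$. By \eqref{eq:list}, the total is at most $2\eta\,p(H)$.
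\end{enumerate}
Altogether we have discarded probability at most $6\eta\,p(H)$. Let $s^*=s$ be an object that was not discarded. If a seed is returned, then it has $y_s\ge\eta$, because $s$ is not in group 4.

Suppose first that $\cost(D,s)>k$. Every seed has budget at most $k$. So (i) holds if a seed is returned, and (ii) holds otherwise.

Suppose now that $\cost(D,s)\le k$. Since $s$ is not in groups 1 and 2, it lies in $G^\circ$ for a regular leaf $G$. By Proposition~\ref{prop:skeleton}, $G^\circ$ is homogeneous and $c(Q_G)\le\cost(D,s)$. Let $v$ be the least positive multiple of $\eta k$ that is at least $c(Q_G)$. Then $v\le k$ and $v\le\cost(D,s)+\eta k$. Proposition~\ref{prop:integral} gives a unit certificate on $G$ of budget $v$ in which $y$ is the indicator of $G^\circ$. It satisfies \eqref{eq:cand} because $G$ is regular. Hence $G$ is a candidate and $v(G)\le v$.

Since $s$ is not in group 3, it lies in a cell selected no later than the scan of $G$. So a seed is returned, its budget is at most $v(G)\le\cost(D,s)+\eta k$, and (i) holds. This proves the claim.

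\medskip
The sets $H$ in Claim 3 are disjoint subsets of $H_0$. Let $X$ consist of the objects of Claim 2 and the objects discarded in Claim 3 for all these sets. Then $p(X)\le7\eta\,p(H_0)$, and together with Claim 1 this proves the lemma. \qed

\end{document}
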